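\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{conje}{Conjecture}
\newcommand{\oo}{\mathfrak o}
\newcommand{\C}{\mathbb C}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Fl}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\w}{\mathbf w}
\newcommand{\nn}{\mathsf n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\title{Shalika periods of finite slope vectors and a conjecture of
Barrera Salazar, Graham and Williams}
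\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the $p$-refined Friedberg--Jacquet conjecture of Barrera Salazar, Graham
and Williams, in its local and global forms. More generally, for every generic
subquotient of a principal series of $GL(2n)$ with a Shalika model, we compute the
twisted Friedberg--Jacquet integrals of finite slope vectors and determine which
refinements they detect.
\end{abstract}

\section*{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\oo$,
uniformizer $\varpi$, residue field of order $q$ and absolute value $\nu=|\cdot|$.
Fix an additive character $\psi$ of conductor $\oo$ and a character $\eta$ of
$F^\times$. Let $\pi$ be an irreducible generic representation of $G=GL(2n,F)$ with
a Shalika functional, that is, a linear form $\lambda\neq0$ such that
$\lambda(\mat h{xh}0h v)=\eta(\det h)\psi(\tr x)\lambda(v)$. For a character $\chi$
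of $F^\times$, the Friedberg--Jacquet integral
$$\zeta(v,\chi,s)=\int_{GL(n,F)}\lambda(\diag(x,1)v)\,\chi(\det x)|\det x|^{s-1/2}\,dx$$
converges in a right half-plane and is rational in $q^{-s}$ (\cite{FJ}, \cite{JR}).

Let $P=MU$ be the standard parabolic subgroup with blocks $(n_1,\dots,n_b)$. Write
$B=TN$ for the Borel subgroup and $Q$ for the parabolic subgroup with blocks $(n,n)$.
With $w_n$ the antidiagonal permutation matrix, put
$$u=\begin{pmatrix}1&w_n\\0&1\end{pmatrix},\qquad
t_P=\diag(\varpi^{b-1}1_{n_1},\dots,\varpi1_{n_{b-1}},1_{n_b}).$$
The twisted integrals $\zeta(ut_P^\beta v,\chi,s)$ of Hecke eigenvectors $v$ are the
factors at $p$ of the $p$-adic $L$-functions built from Shalika models.

A \emph{$P$-refinement} of $\pi$ is a character $\xi$ of the centre $A_M$ of $M$
which occurs in the normalized Jacquet module of $\pi$ along $P$. We call $P$
\emph{spin} if $n_i=n_{b+1-i}$ for all $i$. We then call $\xi$ \emph{spin} if it is
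the restriction of a $B$-refinement $\theta=(\theta_1,\dots,\theta_{2n})$ of $\pi$
with $\theta_i\theta_{2n+1-i}=\eta$ for all $i$. For unramified $\pi$, the
$P$-refinements are, up to powers of $q$, the systems of eigenvalues of the operators
$U_{p,i}$ on the vectors fixed by the parahoric subgroup $J_P$, and the spin ones are
those transferred from $GSpin(2n+1)$. The following was conjectured for
$F=\mathbb Q_p$.

\begin{conje}[\cite{BGW}]
Suppose that $\pi$ is unramified, with regular semisimple Satake parameter. Let $P$
be a proper spin parabolic subgroup, $\xi$ a $P$-refinement, $\chi$ a character of
finite order and conductor $\varpi^\beta$ with $\beta\geq1$, and $s\in\C$. The
following are equivalent.
\begin{enumerate}
\item Some $\xi$-eigenvector $v\in\pi^{J_P}$ has $\zeta(ut_P^\beta v,\chi,s)\neq0$.
\item $P\subset Q$ and $\xi$ is spin.
\end{enumerate}
\end{conje}

Its global form, recalled in Theorem \ref{global}, refines the theorem of Friedberg
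and Jacquet on linear periods. Our first result is:

\begin{theoA}
The conjecture holds over every $F$, and its global form holds as well. Without the
regularity hypothesis, both remain true if generalized eigenvectors are allowed in 1.
\end{theoA}

We deduce it from a statement on all $\pi$ that have a $B$-refinement, that is, on all
generic subquotients of principal series with a Shalika model. For $r\geq1$, let
$J_P(r)$ be the group of elements of $GL(2n,\oo)$ whose reduction modulo $\varpi^r$
lies in $U$. Let $\pi_{P,r}$ be the \emph{finite slope} part of $\pi^{J_P(r)}$: the
largest subspace on which $\UU_P\colon v\mapsto\int_{U(\oo)}xt_Pv\,dx$ is invertible.
It is the sum of generalized eigenspaces $\pi_{P,r}[\xi]$ for the Hecke action of
$A_M$. Let $\phi$ be the Weil--Deligne representation attached to $\pi$, and let
$\Fl_\theta$ be the variety of complete flags of subrepresentations of $\phi$ with
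successive quotients $\theta_1,\dots,\theta_{2n}$.

\begin{theoB}
Suppose that $\pi$ has a $B$-refinement. Let $\beta\geq r\geq1$ and $s\in\C$. Assume
that $\chi$ and all characters $\mu$ in the cuspidal support of $\pi$ are trivial on
$1+\varpi^r\oo$, and that $\mu\chi\nu^s\notin\{1,\nu\}$ for all these $\mu$.
\begin{enumerate}
\item Let $P\subset Q$ be spin and let $\xi$ be a $P$-refinement. The form
$v\mapsto\zeta(ut_P^\beta v,\chi,s)$ is non-zero on $\pi_{P,r}[\xi]$ if and only if
$\xi$ is spin.
\item The parameter $\phi$ carries a symplectic form of similitude $\eta$; fix one.
For a $B$-refinement $\theta$, the $\theta$-eigenspace in $\pi_{B,r}$ is a line. The
form $v\mapsto\zeta(ut_B^\beta v,\chi,s)$ is non-zero on this line if and only if
every flag in $\Fl_\theta$ is equal to its orthogonal flag.
\end{enumerate}
\end{theoB}

The condition on $s$ only avoids the zeros and poles of an explicit Euler factor:
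Theorem \ref{formula} evaluates the integral on all of $\pi_{B,r}$, for ramified or
unramified $\chi$. Part 2 shows that regularity cannot be removed from the conjecture
if one insists on true eigenvectors (Remark \ref{irregular}).

\paragraph{}The implication $2\Rightarrow1$ of the conjecture was proved in
\cite{BGW}. The converse was obtained there in the global setting, by constructing
$p$-adic families, under hypotheses such as regular weight and non-critical slope. The
case $P=B$ is Expectation 7.2 of \cite{BDGJW}, where the Iwahori level integrals are
computed for ramified $\chi$ and regular unramified $\pi$. Among ramified $\pi$,
Dimitrov and Jorza \cite{DJ} treat $P=Q$ when $\pi^{J_Q}\neq0$ and the cuspidal
support is regular, and Liu and Sun \cite{LS} compute the factor at $p$ in the nearly
ordinary setting. We do not address the other conjecture of \cite{BGW}, on the
dimension of symplectic families.

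\paragraph{}Section 1 collects facts on constant terms of periods, in the sense of
Kato--Takano \cite{KT}, Lagier \cite{Lag} and Delorme \cite{Del}. In Section 2 we
compute the constant term of the Shalika functional and read it as an integral over a
variety of self-dual flags. The reduction to rank one goes back to Casselman and
Shalika \cite{CS}, and was applied to the spherical Shalika function by Sakellaridis
\cite{Sak}. Here it is carried out for modules of finite length, so that no
regularity is needed. The link between Jacquet modules and flags is that of Kazhdan
and Lusztig \cite{KL}. Section 3 expresses the twisted integrals through this constant
term, and Section 4 proves Theorems A and B.

\paragraph{Notation}
Representations are smooth and complex, and $\Ind$ is normalized induction. A bar
denotes an opposite subgroup. We write $K(r)$ for the principal congruence subgroup of
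level $\varpi^r$, and $e_K$ for averaging over a compact group $K$. The groups $\oo$,
$U(\oo)$ and $GL(n,\oo)$ have volume one. The projection to a Jacquet module is
$v\mapsto v_U$. We write $mv_U$ for the unnormalized action and $m\cdot v_U$ for the
normalized one. For $h\in GL(l,F)$, put $h^*=w_lhw_l$.

\section{General results}

In this section $G$ is any product of general linear groups over $F$, and $V$ is a
representation of finite length. We call $V$ \emph{toral} if each of its irreducible
subquotients has a non-zero Jacquet module along $B$. Then $V\to\Ind_B^G(V_N)$ is
injective, and $V^\vee$ and the Jacquet modules of $V$ are toral.

Let $T^+$ be the set of $t\in T$ with $|\alpha(t)|\leq1$ for all simple roots $\alpha$.
A statement holds for \emph{$P$-deep} $t$ if it holds for all $t\in T^+$ such that
$|\alpha(t)|$ is small enough for the simple roots $\alpha$ outside $M$. A function on
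$A_M$ is \emph{finite} if its translates span a finite dimensional space. A finite
function is determined by its values at $P$-deep elements.

\begin{prop}[{\cite[\S\S4.1--4.3]{Cas}}]\label{cas}
\begin{enumerate}
\item There is a unique perfect $M$-invariant pairing between $V_U$ and
$(V^\vee)_{\bar U}$ such that, given $v$ and $\tilde v$, one has
$\langle tv,\tilde v\rangle=\langle tv_U,\tilde v_{\bar U}\rangle$ for $P$-deep $t$.
\item The map $V^{K(r)}\to V_U^{M\cap K(r)}$ is onto, and it restricts to an
isomorphism on the finite slope part $V_{P,r}$.
\end{enumerate}
\end{prop}

The Hecke action of $A_M$ on $V_{P,r}$ is the one transported by this isomorphism.

A \emph{period} on $V$ is a linear form which is equivariant under a smooth character
$\kappa$ of an algebraic subgroup $H$ such that $H\bar B$ is open in $G$. The next
result is in substance contained in \cite{KT}, \cite{Lag} and \cite{Del}. We include
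the argument because several subgroups $H$ will occur.

\begin{prop}\label{ct}
Let $\ell$ be a period. There is a unique linear form $\ell_P$ on $V_U$, its
\emph{constant term}, such that for each $v$ one has $\ell(tv)=\ell_P(tv_U)$ for
$P$-deep $t$. It is $(H\cap M,\kappa)$-equivariant, and its formation commutes with
pullback by $G$-maps. If $P'\subset P$ and $\ell_P$ is a period for $M$, then
$(\ell_P)_{P'\cap M}=\ell_{P'}$.
\end{prop}

\begin{proof}
Let $v$ be fixed by $K(r)$. The product map $H\times\bar B\to G$ is open, so
$(\ker\kappa)(\bar B\cap K(r))$ contains a compact open subgroup $K$. For $t\in T^+$
the vector $tv$ is fixed by $\bar B\cap K(r)$. Hence
$\ell(tv)=\langle tv,\tilde v\rangle$, where $\tilde v=\ell\circ e_K\in V^\vee$.

By Proposition \ref{cas}, $a\mapsto\ell(av)$ agrees at $P$-deep $a\in A_M$ with the
finite function $E_v(a)=\langle av_U,\tilde v_{\bar U}\rangle$. This property
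characterizes $E_v$, so $E_v$ is linear in $v$, and it is zero if $v_U=0$. Set
$\ell_P(v_U)=E_v(1)$. For $t\in T^+$ the same characterization gives
$E_{tv}(a)=\langle atv_U,\tilde v_{\bar U}\rangle$, so $\ell_P(tv_U)=\ell(tv)$ for
$P$-deep $t$. Uniqueness, equivariance and functoriality are clear. The last assertion
holds because a $P'$-deep element is $P$-deep and $(P'\cap M)$-deep.
\end{proof}

A \emph{Whittaker functional} on $V$ is a linear form $\Lambda$ with
$\Lambda(xv)=\psi(\sum x_{i,i+1})\Lambda(v)$ for $x\in N$. It is a period. A
\emph{Whittaker vector} of $V$ is an element $\w$ of $(V^\vee)^*\supset V$ with
$x\w=\psi(-\sum x_{i+1,i})\w$ for $x\in\bar N$. It is a period on $V^\vee$, once the
roles of $B$ and $\bar B$ are exchanged. By Propositions \ref{cas} and \ref{ct}, its
constant terms are Whittaker vectors $\w_U$ of $V_U$. We obtain in particular a vector
$$e(\w)=\w_N\in V_N.$$
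It is functorial in $V$, and $e(\w_U)=e(\w)$. Whittaker vectors lift along surjections,
because twisted Jacquet functors are exact.

Let $I=\Ind_B^G(E)$, with $E$ a finite dimensional representation of $T$. Exhaust
$\bar N$ by an increasing sequence of compact open subgroups
$\bar N_j\supset\bar N(\oo)$. For $\varepsilon\in E$, let $f_{j,\varepsilon}\in I$ be
supported on $B\bar N_j$, with value $\psi(-\sum x_{i+1,i})\varepsilon$ at
$x\in\bar N_j$. Only the open Bruhat cell supports Whittaker functionals
(\cite{Rod}, \cite[\S\S1--2]{CS}). Thus the Whittaker functionals on $I$ are the
compositions of the stable Jacquet integral $I\to E$ with linear forms on $E$. Dually,
the Whittaker vectors of $I$ are the limits $\lim_jf_{j,\varepsilon}$, which are
stationary against each vector of $I^\vee$.

\begin{prop}\label{whit}
\begin{enumerate}
\item If $\w=\lim_jf_{j,\varepsilon}$, then $e(\w)=(f_{j,\varepsilon})_N$ for large $j$.
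\item Let $V$ be irreducible, generic and toral, and let $\w$ and $\Lambda$ be non-zero.
Then $e(\w)$ generates the $T$-module $V_N$, and $\Lambda_B$ is non-zero on every
non-zero submodule of $V_N$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Take $K=K(r)$ such that $T\cap K$ acts trivially on $I_N$. Let
$\tilde v\in(I^\vee)^K$ and $t\in T^+$. Then $B\cap K$ fixes $t^{-1}\tilde v$ and
$\bar N\cap K$ fixes $\w$, so
$\langle\w,t^{-1}\tilde v\rangle=\langle e_K\w,t^{-1}\tilde v\rangle$. Such $\tilde v$
project onto $(I^\vee)_{\bar N}$, hence $e(\w)=(e_K\w)_N$. For large $j$ we have
$e_K\w=e_Kf_{j,\varepsilon}=e_{B\cap K}f_{j,\varepsilon}$, and this vector has the same
image in $I_N$ as $f_{j,\varepsilon}$.

2. If $e(\w)$ does not generate $V_N$, it dies in a one dimensional quotient $\theta$.
The resulting embedding $V\to\Ind_B^G\theta$ sends $\w$ to some
$\lim_jf_{j,\varepsilon}$ with $\varepsilon\neq0$. By part 1, the image of $e(\w)$ in
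$\theta$ is $f_{j,\varepsilon}(1)=\varepsilon$, a contradiction. The same argument for
$V^\vee$ and $\bar B$ shows that $\Lambda_B$ generates the dual of $V_N$, which is the
second assertion.
\end{proof}

Let $X$ be the complex manifold of characters of $T$, with coordinates
$z\mapsto\theta\nu^z$ around $\theta$. By a \emph{germ} we mean the choice of a
holomorphic germ at each point. By a \emph{distribution} we mean a linear form on germs
which depends only on a jet of finite order at finitely many points. We regard $t\in T$
as the function $\theta\mapsto\theta(t)$. These functions span all such jets. So the
normalized action of $T$ on $V_N$ extends to an action of germs, and a distribution is
determined by its values at $B$-deep $t$. Write $\mm_\theta$ for the maximal ideal at
$\theta$.

If $V$ is irreducible and toral, its cuspidal support is a Weyl orbit
$\Theta\subset X$. By the description of the Bernstein centre \cite[\S2]{Ber}, a Weyl
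invariant germ acts on $V_N$ through its value on $\Theta$.

\section{The constant term of the Shalika functional}

\subsection{Preliminaries}

From now on $G=GL(2n,F)$, and $\pi$ is irreducible, generic and toral, with Shalika
functional $\lambda$ and cuspidal support $\Theta$. Put
$\Sh(v)=\lambda(\diag(w_n,1)v)$. Then
\begin{equation}\label{equiv}
\Sh(\diag(h,h^*)v)=\eta(\det h)\Sh(v),\qquad \Sh(\mat1x01v)=\psi(\tr w_nx)\Sh(v).
\end{equation}
The Lie algebra of the group generated by these matrices, together with that of
$\bar B$, spans $\mathfrak{gl}_{2n}$. So $\Sh$ is a period.

If $P\subset Q$ is spin, we identify $M$ with $M_1\times M_1$ through
$\diag(h_1,h_2^*)$, where $M_1$ is a Levi subgroup of $GL(n,F)$. Then $B\cap M$ becomes
a product of two opposite Borel subgroups, and $\Sh_P$ transforms by $\eta\circ\det$
under the diagonal $M_1$.

\begin{lem}\label{pairing}
Let $V$ be a toral representation of such an $M$. Let $\ell\neq0$ be a linear form on
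$V$ which transforms by $\eta\circ\det$ under the diagonal. Then $\ell_{B\cap M}\neq0$.
If moreover $K_1\subset\ker(\eta\circ\det)$ is a compact open subgroup of $M_1$, and
every irreducible subquotient of $V$ has a non-zero $K_1\times K_1$-fixed vector, then
$\ell$ is non-zero on $V^{K_1\times K_1}$.
\end{lem}

\begin{proof}
Divide $V$ by the largest subrepresentation killed by $\ell$, and take an irreducible
subrepresentation of the quotient. Jacquet functors and fixed vectors are exact, so it
suffices to treat this irreducible representation. It is $\tau\otimes\eta\tau^\vee$ for
some $\tau$, and $\ell$ is a non-zero multiple of the canonical pairing. The constant
term of that pairing is the pairing of Proposition \ref{cas}, which is non-zero because
$\tau$ is toral. Finally, $\tau^{K_1}$ and $(\tau^\vee)^{K_1}$ are in duality.
\end{proof}

\begin{prop}\label{nonzero}
We have $\Sh_B\neq0$.
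\end{prop}

\begin{proof}
Among the spin parabolic subgroups, $G$ included, choose $P$ minimal with
$\Sh_P\neq0$. If $P\subset Q$, Lemma \ref{pairing} concludes. Otherwise $M$ has a
middle block $GL(2l,F)$, for which $\Sh_P$ satisfies \eqref{equiv}. Take the vectors
fixed by a small compact open subgroup of the other blocks, and pass to a subquotient as
in the previous proof. We get an irreducible toral representation $\tau$ of $GL(2l,F)$
and a form $\Sh'\neq0$ on it satisfying \eqref{equiv}, whose constant terms along all
proper spin parabolic subgroups vanish. We show that this is impossible.

We claim that $x\mapsto\Sh'(\diag(x,1)v)$ has compact support in $GL(l,F)$. By the
Cartan decomposition and \eqref{equiv}, it suffices to consider
$x=\diag(\varpi^{a_1},\dots,\varpi^{a_l})$ with $a_1\geq\dots\geq a_l$, and finitely
many $v$. By the second relation in \eqref{equiv}, the value is zero unless
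$a_l\geq-a_0$, for some constant $a_0$. Write $a_i+a_0=2b_i+\delta_i$ with
$\delta_i\in\{0,1\}$, and let $h=\diag(\varpi^{b_i})$. The value is then
$\eta(\det h)\Sh'(tv')$, where $t=\diag(h,(h^*)^{-1})\in T^+$ and $v'$ runs over a
finite set. The $i$-th and $(2l-i)$-th simple roots agree on $t$. So the vanishing of
the constant terms bounds all the $b_i$ on the support. This proves the claim.

We now use an unfolding of Friedberg and Jacquet \cite[\S3]{FJ}. Let
$\lambda'=\Sh'\circ\diag(w_l,1)$. For a Schwartz function $\Phi$ on $M_{2l}(F)$ and a
character $\chi$, consider
$$\int_{GL(2l,F)}\Phi(g)\lambda'(gv)\chi(\det g)|\det g|^s\,dg.$$
Write $g=\mat{hx}y0hk$ with $k\in GL(2l,\oo)$. Then
$\lambda'(gv)=\eta(\det h)\psi(\tr yh^{-1})\lambda'(\diag(x,1)kv)$. By the claim, $x$
stays in a compact set and the integral converges absolutely for large
$\mathrm{Re}(s)$. Integration over $y$ turns $\Phi$ into a Schwartz function of
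$(hx,h^{-1},h)$, so $h$ also stays in a compact subset of $GL(l,F)$. The integral is
therefore entire.

As $\tau^\vee$ is irreducible, each of its vectors is $\lambda'\circ\tau(f)$ for a test
function $f$. Hence all Godement--Jacquet integrals of $\tau\otimes\chi$ are entire, and
$L(s,\tau\otimes\chi)=1$ for every $\chi$. But this $L$-factor is the product of those
of the essentially square integrable factors in the Langlands data \cite[\S3]{Jac}.
These are twisted Steinberg representations, so the product is non-trivial for some
$\chi$, a contradiction.
\end{proof}

\subsection{Rank one}

For a character $\mu$ of $F^\times$, let
$$\Gamma(\mu)=\int_{\varpi^{-j}\oo}\psi(x)\mu(x)\frac{dx}{|x|}=\gamma(0,\mu,\psi^{-1})^{-1}.$$
Here $j\geq1$ is any integer such that $\mu$ is trivial on $1+\varpi^j\oo$, and the
integral is continued meromorphically. The only pole of $\Gamma$ is at $\mu=1$, its only
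zero is at $\mu=\nu$, and both are simple.

In the next two lemmas, $a$ is a germ in two variables $(\theta_1,\theta_2)$, the
involution $\sigma$ exchanges these variables, and $\alpha=\theta_1/\theta_2$. The germ
$(1+\sigma)(a\,\Gamma(\alpha^{-1}))$ is holomorphic.

\begin{lem}\label{gl2}
Let $V$ be a toral representation of $GL(2,F)$, with a Whittaker vector $\w$ and a
Whittaker functional $\Lambda$. There is a distribution $m_0$ such that, for all $a$,
$$\Lambda_B(a\cdot e(\w))=m_0\bigl((1+\sigma)(a\,\Gamma(\alpha^{-1}))\bigr).$$
\end{lem}

\begin{proof}
Since $V^\vee$ is toral, $V$ is a quotient of some $\Ind_B^G(E)$. Lifting $\w$ and
pulling back $\Lambda$, we may assume that $V=\Ind_B^G(E)$. Then
$\Lambda(f)=\varphi\bigl(\int f\mat011x\psi(-x)dx\bigr)$ for some $\varphi\in E^*$, the
integral being stable. Let $\bar N_j$ have its entry in $\varpi^{-j}\oo$. Choose
$j\geq1$ such that $e(\w)=(f_{j,\varepsilon})_N$ and $T\cap K(j)$ acts trivially on $E$.

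Let $t=\diag(t_1,t_2)$ be $B$-deep and put $y=t_1/t_2\in\oo$. We have
$$\mat011xt=\mat{-1/x}10x\,t\,\mat10{y/x}1.$$
It follows that $\Lambda_B(t\cdot e(\w))=\delta_B(t)^{-1/2}\Lambda(tf_{j,\varepsilon})
=\varphi(J_t\,\varepsilon)$, where
$$J_t(\theta)=\int_{|y|q^{-j}\leq|x|\leq q^j}\psi(-x-y/x)\,
\theta_1(-t_1/x)\theta_2(t_2x)\frac{dx}{|x|}.$$
The shells $|x|>q^j$ have been omitted because they give vanishing Gauss sums. At least
one of $x$ and $y/x$ lies in $\oo$, so on all of $F^\times$ we have
$$\mathbf 1_{|y|q^{-j}\leq|x|\leq q^j}\,\psi(-x-y/x)=
\mathbf 1_{|x|\leq q^j}\,\psi(-x)+\mathbf 1_{|y/x|\leq q^j}\,\psi(-y/x)-1.$$
Integrate each term over $|x|\leq1$ and over $|x|>1$ separately, by meromorphic
continuation in $\theta$. The last term contributes zero. Substituting $-x$ for $x$ in
the first and $-y/x$ for $x$ in the second, we obtain
$$J_t(\theta)=\theta_2(-1)\bigl(\theta_1(t_1)\theta_2(t_2)\Gamma(\theta_2/\theta_1)
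+\theta_2(t_1)\theta_1(t_2)\Gamma(\theta_1/\theta_2)\bigr)$$
for all $\theta$ trivial on $T\cap K(j)$. This is the desired identity for $a=t$, with
$m_0(a')=\varphi(\theta_2(-1)a'\varepsilon)$. Both sides are distributions in $a$, so
they are equal.
\end{proof}

\begin{lem}\label{gl2gl2}
Let $V$ be a toral representation of $GL(2,F)\times GL(2,F)$, with a Whittaker vector
$\w$. Let $\ell$ be a linear form with $\ell((h,h^*)v)=\eta(\det h)\ell(v)$. Let $a$
act through the first factor. Then the conclusion of Lemma \ref{gl2} holds for
$\ell_B(a\cdot e(\w))$.
\end{lem}

\begin{proof}
Choose $K$ such that $\tau=V^{1\times K}$ generates $V$. It is a toral representation of
the first factor. Let $\tau'$ be the space $\tau^\vee$, on which $h$ acts by
$\eta(\det h)\tau^\vee(h^*)$. Send $v\in V$ to the function $g\mapsto\ell((g,1)v)$. For
$v\in\tau$ this function is a matrix coefficient of $\tau$. So we obtain an equivariant
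map from $V$ to the space of coefficients of $\tau$, which is a quotient of
$\tau\otimes\tau'$, and $\ell$ is the pullback of evaluation at $1$.

Push $\w$ forward and lift it to $\tau\otimes\tau'$. By functoriality and linearity, we
may assume that $V=\tau\otimes\tau'$, that $\ell$ is the canonical pairing, and that
$\w=\w_1\otimes\w_2$. Now $\w_2$ is a linear form $\Lambda$ on $\tau$. The relation
$\tau^\vee\mat1x01\w_2=\psi(-x)\w_2$ says that $\Lambda$ is a Whittaker functional, and
by definition $e(\w_2)=\Lambda_B$. Since $\ell_B$ is the pairing of Proposition
\ref{cas}, we get $\ell_B(a\cdot e(\w))=\Lambda_B(a\cdot e(\w_1))$. Apply Lemma
\ref{gl2}.
\end{proof}

\subsection{An explicit formula}

Fix a non-zero Whittaker functional $\Lambda$ and a non-zero Whittaker vector $\w$ of
$\pi$, and put $e=e(\w)$. Let $X_\eta\subset X$ be defined by the equations
$\theta_i\theta_{2n+1-i}=\eta$. We treat two cases together.
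\begin{itemize}
\item[(A)] $\ell=\Lambda$, $X'=X$, $W=S_{2n}$ and $R^+=\{\theta_i/\theta_j:i<j\}$.
\item[(C)] $\ell=\Sh$, $X'=X_\eta$, $W$ is the centralizer of $w_{2n}$ in $S_{2n}$, and
$R^+=\{\theta_i/\theta_j:i<j,\ i+j\leq2n+1\}$.
\end{itemize}
Thus $R^+$ is a positive system of type $A_{2n-1}$ or $C_n$, with Weyl group $W$. We
write $\sigma_\alpha$ for the reflection in $\alpha=\theta_i/\theta_j$, and
$z_\alpha=z_i-z_j$. Put
$$c=\prod_{\alpha\in R^+}\Gamma(\alpha^{-1}),$$
a meromorphic function on $X'$.

\begin{prop}\label{explicit}
The set $\Theta'=\Theta\cap X'$ is non-empty and is a single $W$-orbit. There is a
constant $C\neq0$ such that, for every germ $a$ and any $\theta\in\Theta'$,
$$\ell_B(a\cdot e)=C\Bigl(\sum_{\sigma\in W}\sigma\bigl(a_{|X'}\,c\bigr)\Bigr)(\theta).$$
\end{prop}

The sum is $W$-invariant and has at most simple poles, along reflection hyperplanes. It
is therefore holomorphic.

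\begin{proof}
Put $m(a)=\ell_B(a\cdot e)$. By Propositions \ref{whit} and \ref{nonzero}, $m\neq0$. In
case (C), the character $\delta_B$ is trivial on the elements $\diag(h,h^*)$ of $T$. So
$m$ kills the ideal generated by the functions
$\theta_i(x)\theta_{2n+1-i}(x)-\eta(x)$, which is the ideal of $X_\eta$. In both cases
$m$ is thus a distribution on $X'$ supported on $\Theta'$. In particular
$\Theta'\neq\emptyset$, and it is clearly one orbit.

\emph{Step 1: two properties of $m$.} First,
\begin{equation}\label{centre}
m(aa')=a'(\theta)\,m(a)\qquad\text{if $a'$ is $W$-invariant.}
\end{equation}
Indeed, the polynomials in $z$ invariant under the stabilizer $W_\theta$ are generated
by the power sums $\sum_{\theta_i=\mu}z_i^j$. So to any finite order, $a'$ is the
restriction of an $S_{2n}$-invariant germ, and such a germ acts on $\pi_N$ by a scalar.

For the second property we remove the units from $\Gamma$, as in Lusztig's passage to
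graded Hecke algebras \cite{Lus}. Define a meromorphic germ $\rho$ at each character of
$F^\times$ as follows. At $\nu^x$ with $x$ real, put $\rho(\nu^{x+z})=1+1/(x+z)$. At all
other characters put $\rho=1$. Then
$$\rho(\mu)+\rho(\mu^{-1})=2,\qquad\Gamma(\mu^{-1})=\epsilon(\mu)\rho(\mu),$$
where $\epsilon$ is an invertible holomorphic germ. We claim that for each simple root
$\alpha$,
\begin{equation}\label{rankone}
m(a)=m\Bigl(\tfrac12\,\epsilon(\alpha)^{-1}(1+\sigma_\alpha)(a\,\Gamma(\alpha^{-1}))\Bigr).
\end{equation}

Let $\alpha=\theta_i/\theta_{i+1}$. Let $P$ have a block of size two at $\{i,i+1\}$. In
case (C) with $i<n$, let it also have the mirror block. All its other blocks have size
one. It suffices to prove \eqref{rankone} for $a=a_1(\theta_i,\theta_{i+1})\,t$, where
$t$ belongs to the blocks of size one, because these germs span all jets on $X'$.
Consider the normalized module $\pi_U$, its Whittaker vector $\w_U$, and the form
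$\ell_P\circ t$. By Proposition \ref{ct} and \eqref{equiv}, they satisfy the hypotheses
of Lemma \ref{gl2} if there is one block of size two, and of Lemma \ref{gl2gl2} if there
are two. So $m(a_1t)$ depends only on $(1+\sigma)(a_1\Gamma(\alpha^{-1}))$. Since
$(1+\sigma)\rho(\alpha)=2$, this germ does not change when $a_1$ is replaced by
$\frac12\epsilon(\alpha)^{-1}(1+\sigma)(a_1\Gamma(\alpha^{-1}))$. This proves
\eqref{rankone}.

\emph{Step 2: uniqueness.} Let $\epsilon_R=\prod_{\alpha\in R^+}\epsilon(\alpha)$. We
show that a distribution $m$ supported on $\Theta'$ which satisfies \eqref{centre},
\eqref{rankone} and $m(\epsilon_R^{-1})=0$ is zero. Put $m'(a)=m(a\epsilon_R^{-1})$. By
\eqref{centre}, $m'$ kills invariant germs. For simple $\alpha$, the germ
$\epsilon_R/\epsilon(\alpha)$ is fixed by $\sigma_\alpha$, so \eqref{rankone} becomes
$$m'(a)=m'\bigl(\tfrac12(1+\sigma_\alpha)(a\rho(\alpha))\bigr).$$

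Write each element of $\Theta'$ as $\omega\nu^x$, with $\omega$ unitary and $x$ real.
The $\omega$ form a finite $W$-set $\Omega$. The $x$ lie in a complex affine space
$\mathfrak a$: it is $\C^{2n}$ in case (A), and in case (C) it is given by
$x_i+x_{2n+1-i}=x_0$, where $x_0$ is real and $|\eta|=\nu^{x_0}$. A polynomial function
$a$ on $\Omega\times\mathfrak a$ defines the germ $z\mapsto a(\omega,x+z)$ at
$\omega\nu^x$, and all jets along $\Theta'$ arise in this way. For such $a$, the last
relation reads
$$m'(a-\sigma_\alpha a)=m'\Bigl(\mathbf 1_{\alpha(\omega)=1}\,
\frac{a-\sigma_\alpha a}{x_\alpha}\Bigr).$$
If $\alpha(\omega)=1$, then $\sigma_\alpha$ fixes $\omega$. So the argument on the right
is a polynomial of smaller degree than $a$. Suppose that $m'$ kills the polynomials of
degree less than $d$. Then $m'$ is $W$-invariant in degree $d$. As it kills invariant
polynomials, it vanishes in degree $d$. By induction $m'=0$.

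\emph{Step 3.} The distribution $m_1(a)=(\sum_\sigma\sigma(ac))(\theta)$ satisfies
\eqref{centre}. It satisfies \eqref{rankone} because $c/\Gamma(\alpha^{-1})$ is fixed by
$\sigma_\alpha$. The function $\sum_\sigma\sigma\prod_\alpha\rho(\alpha)$ on
$\Omega\times\mathfrak a$ is rational, has no poles, and tends to $|W|$ along general
lines. So it is constant, and $m_1(\epsilon_R^{-1})=|W|$. By Step 2, $m$ is a multiple
of $m_1$.
\end{proof}

\subsection{Self-dual flags}

The parameter $\phi$ consists of a space $D=\bigoplus_\mu D_\mu$ and a nilpotent
operator $\nn$ with $\nn D_\mu\subset D_{\mu\nu}$. The Weil group acts on $D_\mu$ by
$\mu$, and $\dim D_\mu$ is the multiplicity of $\mu$ in the cuspidal support. Since
$\pi$ is generic, its segments are unlinked \cite[Theorem 9.7]{Zel80}. Equivalently,
$\nn$ lies in the dense orbit of $\prod GL(D_\mu)$ on the space of such operators
\cite[\S2]{Zel81}. Given a symplectic form, we call a flag \emph{self-dual} if it equals
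its orthogonal flag. We set $\dim\emptyset=-\infty$.

\begin{prop}\label{flags}
The parameter $\phi$ carries a symplectic form of similitude $\eta$. Fix one, and let
$\Fl^\eta_\theta\subset\Fl_\theta$ be the subvariety of self-dual flags. Let
$\theta\in X$ and $j\geq0$.
\begin{enumerate}
\item $\mm_\theta^j\,\pi_N[\theta]\neq0$ if and only if $\dim\Fl_\theta\geq j$. If
$\Fl_\theta$ is non-empty, it is smooth and irreducible.
\item $\Sh_B$ is non-zero on $\mm_\theta^j\,\pi_N[\theta]$ if and only if
$\dim\Fl^\eta_\theta\geq j$.
\item $\Sh_B$ is non-zero on $\pi_N[\theta]$ if and only if $\theta$ is a spin
$B$-refinement of $\pi$.
\end{enumerate}
\end{prop}

For $\eta=1$, the existence of the form also follows from Matringe's classification
\cite{Mat}.

\begin{proof}
\emph{Step 1: an integral over flags.} Since $\Theta\cap X_\eta\neq\emptyset$, the Weil
representation $D$ has a symplectic form of similitude $\eta$. Choose any such form, for
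the moment without regard to $\nn$. In cases (A) and (C) respectively, let
$\mathfrak g$ be the Lie algebra of $GL(D)$ or of $Sp(D)$, and let $L$ be the
centralizer of the Weil group in that group. It is a product of general linear and
symplectic groups. Let $\mathfrak g_\nu$ be the space of $y\in\mathfrak g$ with
$yD_\mu\subset D_{\mu\nu}$ for all $\mu$.

Let $\theta\in\Theta'$. Consider the complete flags which are stable under the Weil
group, have successive quotients $\theta_i$, and are self-dual in case (C). They form a
flag variety $L/B_L$. Let $\mathfrak b_\nu\subset\mathfrak g_\nu$ be the subspace
preserving the base flag. The positive roots of $L$ are the $\alpha\in R^+$ with
$\alpha(\theta)=1$, and its Weyl group is $W_\theta$. The weights of
$\mathfrak g_\nu/\mathfrak b_\nu$ are the opposites of the $\alpha\in R^+$ with
$\alpha(\theta)=\nu^{-1}$. On the other hand, near $\theta$,
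$$c=(\text{a unit})\cdot\prod_{\alpha\in R^+,\ \alpha(\theta)=\nu^{-1}}z_\alpha
\ \Big/\prod_{\alpha\in R^+,\ \alpha(\theta)=1}z_\alpha.$$
In Borel's presentation, $H^*(L/B_L,\C)$ is a quotient of the ring of power series in
$z$. Up to sign, the integral of $f$ over $L/B_L$ is the value at $0$ of
$\sum_{\sigma\in W_\theta}\sigma(f/\prod_{\alpha(\theta)=1}z_\alpha)$. Up to sign, the
numerator above is the top Chern class of the bundle
$L\times^{B_L}(\mathfrak g_\nu/\mathfrak b_\nu)$.

Each $y\in\mathfrak g_\nu$ gives a section of this bundle. Its zero scheme
$\Fl_\theta(y)$ consists of the $y$-stable flags, and is the fibre over $y$ of the map
$L\times^{B_L}\mathfrak b_\nu\to\mathfrak g_\nu$. For general $y$ it is empty or smooth
of the expected dimension, by generic smoothness, so it represents the top Chern class.
Proposition \ref{explicit} now shows that for germs $a$ supported at $\theta$,
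$$\ell_B(a\cdot e)=\int_{\Fl_\theta(y)}a\,\upsilon,$$
where $\upsilon$ is a unit independent of $a$. Let $d=\dim\Fl_\theta(y)$. The integral
vanishes for $a\in\mm_\theta^j$ with $j>d$. If $d\geq0$, it is non-zero when $a$ is the
$d$-th power of a linear form representing an ample class. As $e$ generates $\pi_N$, we
conclude that for general $y$,
\begin{equation}\label{dim}
\ell_B(\mm_\theta^j\,\pi_N[\theta])\neq0\iff\dim\Fl_\theta(y)\geq j.
\end{equation}

\emph{Step 2: assertion 1.} In case (A) we may take $y=\nn$. Then \eqref{dim} and
Proposition \ref{whit} give the equivalence in 1, which is trivial for
$\theta\notin\Theta$. Suppose that $\Fl_\theta$ is non-empty. It is smooth by Step 1.
Let $A=\mathrm{Aut}(\phi)$. Then $L\times^A\Fl_\theta$ is an open subset of the
irreducible rational variety $L\times^{B_L}\mathfrak b_\nu$. The group $A$ is an
extension of a product of general linear groups by a unipotent group, so $L\to L/A$ is
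Zariski locally trivial. Hence $\Fl_\theta$ is irreducible and unirational.

\emph{Step 3: $\phi$ is symplectic.} The cuspidal support is stable under
$\mu\mapsto\eta\mu^{-1}$ and the dense orbit is unique, so $\phi\simeq\eta\phi^\vee$.
The indecomposable summands which are not self-dual occur in dual pairs. The self-dual
ones are segments $[\mu\nu^{-j},\mu\nu^j]$ with $\mu^2=\eta$ and $2j\in\mathbb N$, and
they are symplectic if $2j$ is odd. It remains to see that for integral $j$ they have
even multiplicity.

Fix $\mu$ and put $d_j=\dim D_{\mu\nu^{\pm j}}$. The number of summands containing
$[\mu\nu^{-j},\mu\nu^j]$ is the rank of $\nn^{2j}$ on $D_{\mu\nu^{-j}}$. By density this
rank is $r_j=\min(d_0,\dots,d_j)$. The multiplicity in question is congruent to
$r_j-r_{j+1}$ modulo $2$, so it suffices to show that all $r_j$ are even.

Suppose that $j$ is minimal with $r_j$ odd. Then $r_j=d_j$, so $\nn^{2j}$ is injective
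on $D_{\mu\nu^{-j}}$. Take $y$ general in case (C). The form
$\langle x,y^{2j}x'\rangle$ on $D_{\mu\nu^{-j}}$ is alternating, and $d_j$ is odd. So
$y^{2j}x=0$ for some $x\neq0$ in $D_{\mu\nu^{-j}}$. The vectors $y^ix$ span an isotropic
subspace, stable under $y$ and the Weil group, in which $\mu\nu^{-j}$ occurs and
$\mu\nu^j$ does not. This subspace is a member of a stable self-dual complete flag. Let
$\theta$ be the sequence of its quotients. By \eqref{dim} in case (C),
$\pi_N[\theta]\neq0$. So $\Fl_\theta\neq\emptyset$ by assertion 1. Thus $\phi$ has a
subrepresentation in which $\mu\nu^{-j}$ occurs and $\mu\nu^j$ does not. This
contradicts the injectivity of $\nn^{2j}$.

\emph{Step 4: assertions 2 and 3.} Now use in Step 1 a form for which
$\nn\in\mathfrak{sp}(D)$. In case (A) we have $[\mathrm{Lie}\,L,\nn]=\mathfrak g_\nu$.
Taking fixed points of the involution which defines $\mathfrak{sp}(D)$ gives the same
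equality in case (C). So $\nn$ lies in the dense orbit there too, and \eqref{dim} is
assertion 2. For $\theta\notin\Theta\cap X_\eta$, both sides of 2 are false.

For 3, it remains to show that $\Fl^\eta_\theta\neq\emptyset$ when $\theta$ is a spin
$B$-refinement. In that case $\Fl_\theta$ is non-empty, and passing to the orthogonal
flag is an involution of $\Fl_\theta$. This variety is smooth, projective and
unirational, so $H^i(\Fl_\theta,\mathcal O)=0$ for $i>0$. The holomorphic Lefschetz
number of the involution is therefore $1$, and it has a fixed point.
\end{proof}

\section{Twisted zeta integrals}

\subsection{Preliminaries}

Take $\mathrm{Re}(s)$ large, and put $\chi_s(h)=\chi(\det h)|\det h|^{s-1/2}$ and
$Z(v)=\zeta(uv,\chi,s)$. The form $Z$ transforms under the group $H$ of matrices
\begin{equation}\label{Hu}
u^{-1}\diag(h_1,h_2)u=\begin{pmatrix}h_1&h_1w_n-w_nh_2\\0&h_2\end{pmatrix}
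\end{equation}
by the character $\eta(\det h_2)\chi_s(h_2h_1^{-1})$. In the Lie algebra of $H$ over
$\oo$, one can prescribe $h_1$ and the upper right block $x$ freely, and then
$h_2=w_nh_1w_n-w_nx$. So the Lie algebras of $H$ and $\bar B$ span
$\mathfrak{gl}_{2n}(\oo)$. Thus $Z$ is a period, and successive approximation gives
\begin{equation}\label{dec}
K(r)=(H\cap K(r))(\bar B\cap K(r))\qquad(r\geq1).
\end{equation}

The next proposition restates the usual distribution relation (compare \cite{BDGJW} and
\cite{LS}). It says that on finite slope vectors the asymptotic formula is already exact
for $\beta\geq r$.

\begin{prop}\label{exact}
Suppose that $\chi$ and $\eta$ are trivial on $1+\varpi^r\oo$. For $v\in\pi_{P,r}$ and
$\beta\geq r$, we have $Z(t_P^\beta v)=Z_P(t_P^\beta v_U)$.
\end{prop}

\begin{proof}
Write $t=t_P$ and let $v'\in\pi^{J_P(r)}$. For $j\geq0$, the vector $t^jv'$ is fixed by
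$\bar B\cap K(r)$. By \eqref{dec}, $Z(kt^jv')=Z(t^jv')$ for all $k\in K(r)$. Now
$\UU_P^jv'=e_{U(\oo)}t^jv'$ and $t^\beta U(\oo)t^{-\beta}\subset K(r)$. Hence
$$Z(t^\beta\UU_P^jv')=Z(t^{\beta+j}v').$$
For large $j$, the right side equals
$Z_P(t^{\beta+j}v'_U)=Z_P(t^\beta(\UU_P^jv')_U)$ for all $v'$ in the finite dimensional
space $\pi^{J_P(r)}$. Choose $v'$ with $\UU_P^jv'=v$.
\end{proof}

\subsection{Comparison with the Shalika functional}

Put
$$\gamma_s(\theta)=\prod_{i=1}^n\Gamma(\theta_i\chi\nu^s)
=\prod_{i=1}^n\gamma(s,\theta_i\chi,\psi^{-1})^{-1},\qquad
C_0=\prod_{i=1}^n(1-q^{-i})^{-1}.$$

\begin{prop}\label{compare}
Let $P\subset Q$. There is a unique $M$-endomorphism $\GG_s$ of $\pi_U$ which induces
the action of $\gamma_s$ on $\pi_N$, and
$$Z_P=C_0\,\chi(\det w_n)\ \Sh_P\circ\GG_s.$$
The operator $\GG_s$ is rational in $q^{-s}$. It is holomorphic and invertible at each
$s$ such that $\mu\chi\nu^s\notin\{1,\nu\}$ for all $\mu$ in the cuspidal support.
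\end{prop}

\begin{proof}
The module $\pi_U$ embeds in $\Ind_{B\cap M}^M(\pi_N)$, and $\GG_s$ must be the
restriction of $\Ind(\gamma_s)$. Once $\GG_s$ exists, this gives uniqueness and the last
two assertions, because an injective endomorphism of a module of finite length is
bijective. By Proposition \ref{ct}, it suffices to prove existence and the formula for
$P=Q$.

For $f\in\pi_U$ and $j\geq1$, put
$$\GG_{s,j}f=C_0^{-1}\int_{GL(n,F)\cap\varpi^{-j}M_n(\oo)}\psi(\tr y)\chi_s(y)\diag(y,1)f\,dy.$$
We view this as a Laurent series in $q^{-s}$, whose coefficients are integrals over
compact sets. It commutes with $M(\oo)$ and with $t_Q$.

We compute its image in $\pi_N$. Write $y=bk$, with $k\in GL(n,\oo)$ and $b$ upper
triangular with entries in $\varpi^{-j}\oo$. Then
$$dy=(1-q^{-1})^{-n}\prod_i|b_{ii}|^{i-n-1}\prod_{i\leq l}db_{il}\ dk.$$
Integration over the $b_{il}$ with $i<l$ forces $k$ to be upper triangular modulo
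$\varpi^j$, and gives a factor $q^{jn(n-1)/2}$. The set of such $k$ has volume
$q^{-jn(n-1)/2}(1-q^{-1})^nC_0$. For large $j$, we may replace such a $k$ by
$\diag(k_{11},\dots,k_{nn})$, both in $\chi(\det k)$ and in the image of $\diag(k,1)f$.
On $\diag(b,1)$ the character $\delta_B^{1/2}$ equals $\prod|b_{ii}|^{n-i+1/2}$. So the
integral over $b_{ii}k_{ii}$ is $\Gamma(\theta_i\chi\nu^s)$, and for large $j$
$$(\GG_{s,j}f)_N=\gamma_s\cdot f_N.$$
Applying this to the finitely many $M(\oo)$-translates of $f$, we find that
$\GG_{s,j}f=\Ind(\gamma_s)f$ for large $j$. So $\GG_s$ exists.

Let $v'\in\pi^{J_Q(r)}$ and $y\in GL(n,F)$. By \eqref{equiv},
$$\Sh(\diag(y,1)\UU_Q^iv')=\mathbf 1_{M_n(\oo)}(y)\,\Sh(t_Q^i\diag(y,1)v').$$
Taking $i$ large, as in the previous proof, we get for $v\in\pi_{Q,r}$
$$\Sh(\diag(y,1)v)=\mathbf 1_{M_n(\oo)}(y)\,\Sh_Q(\diag(y,1)v_U).$$
Now put $x=w_ny$ in the definition of $\zeta$. For large $j$,
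\begin{align*}
Z(t_Q^jv)&=\chi(\det w_n)\int\psi(\tr y)\chi_s(y)\,\Sh(\diag(\varpi^jy,1)v)\,dy\\
&=C_0\,\chi(\det w_n)\,\Sh_Q(t_Q^j\GG_sv_U).
\end{align*}
The left side is $Z_Q(t_Q^jv_U)$ for large $j$. Two finite functions of $j$ which agree
for large $j$ agree at $j=0$. Every element of $\pi_U$ is such a $v_U$ for some $r$, so
the formula follows.
\end{proof}

Propositions \ref{explicit}, \ref{exact} and \ref{compare} together give the value of
the integral.

\begin{thm}\label{formula}
Let $W$ and $c$ be as in case (C), and let $\theta\in\Theta\cap X_\eta$. There is a
constant $C_1\neq0$, depending only on $\lambda$ and $\w$, with the following property.
Suppose that $\chi$ and $\eta$ are trivial on $1+\varpi^r\oo$, and that $\beta\geq r$.
Let $v\in\pi_{B,r}$, and write $v_N=a\cdot e$. Then, as rational functions of $q^{-s}$,
$$\zeta(ut_B^\beta v,\chi,s)=C_1\,\chi(\det w_n)\,\delta_B(t_B)^{\beta/2}
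\Bigl(\sum_{\sigma\in W}\sigma\bigl((a\,t_B^\beta\,\gamma_s)_{|X_\eta}\,c\bigr)\Bigr)(\theta).$$
\end{thm}

\section{The conjecture of Barrera Salazar, Graham and Williams}

We first assemble the previous results.

\begin{proof}[Proof of Theorem B]
Since $\Theta$ meets $X_\eta$, the character $\eta$ is trivial on $1+\varpi^r\oo$. By
Propositions \ref{exact} and \ref{compare} and analytic continuation,
\begin{equation}\label{key}
\zeta(ut_P^\beta v,\chi,s)=C_0\,\chi(\det w_n)\,\Sh_P(\GG_st_P^\beta v_U)
\qquad(v\in\pi_{P,r}).
\end{equation}
Let $\Sigma=\pi_U[\xi]$. The operator $\GG_st_P^\beta$ is an $M$-automorphism of
$\Sigma$. So the integral is non-zero on $\pi_{P,r}[\xi]$ if and only if $\Sh_P$ is
non-zero on $\Sigma^{M\cap K(r)}$. By Proposition \ref{cas}, each irreducible
subquotient of $\Sigma$ has non-zero $M\cap K(r)$-fixed vectors. By Lemma \ref{pairing},
the condition is thus equivalent to $\Sh_P(\Sigma)\neq0$, and then to the non-vanishing
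of $\Sh_B$ on
$$\Sigma_{N\cap M}=\bigoplus_{\theta_{|A_M}=\xi}\pi_N[\theta].$$
By assertion 3 of Proposition \ref{flags}, this holds if and only if $\xi$ is spin.

Now let $P=B$. The $\theta$-eigenspace is a line, because $\Lambda_B$ is injective on it
(Proposition \ref{whit}). By Proposition \ref{flags}, this line is
$\mm_\theta^d\pi_N[\theta]$ with $d=\dim\Fl_\theta$, and $\Sh_B$ is non-zero on it if
and only if $\dim\Fl_\theta^\eta\geq d$. As $\Fl_\theta$ is irreducible, this means that
$\Fl_\theta^\eta=\Fl_\theta$. We conclude by \eqref{key}.
\end{proof}

Theorem A consists of the next two statements.

\begin{thm}[Local conjecture]\label{local}
Let $\pi$ be unramified. Let $P$ be a proper spin parabolic subgroup, $\xi$ a
$P$-refinement, $\chi$ a character of conductor $\varpi^\beta$ with $\beta\geq1$, and
$s\in\C$. Then $v\mapsto\zeta(ut_P^\beta v,\chi,s)$ is non-zero on the generalized
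$\xi$-eigenspace of $\pi^{J_P}$ if and only if $P\subset Q$ and $\xi$ is spin. If the
Satake parameter is regular, this space consists of eigenvectors.
\end{thm}

\begin{proof}
Suppose that $P\not\subset Q$. Then the indices $n$ and $n+1$ lie in the same block. In
\eqref{Hu}, take $h_2=1$ and $h_1=\diag(1,\dots,1,x)$, where $x\in\oo^\times$ and
$\chi(x)\neq1$. The resulting matrix lies in $M(\oo)$, so it fixes $t_P^\beta v$. It also
multiplies $Z$ by $\chi(x)^{-1}$. Hence the integral vanishes identically.

Suppose that $P\subset Q$. The characters $\mu$ and $\eta$ are unramified and $\chi$ is
not, so the hypotheses of Theorem B hold with $r=\beta$, for every $s$. We have
$J_P=M(\oo)J_P(1)$, and the isomorphism of Proposition \ref{cas} commutes with $M(\oo)$.
So the generalized $\xi$-eigenspace of $\pi^{J_P}$ lies in
$\pi_{P,1}\subset\pi_{P,\beta}$ and maps onto $\Sigma^{M(\oo)}$, where
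$\Sigma=\pi_U[\xi]$. By \eqref{key}, the integral is non-zero on it if and only if
$\Sh_P$ is non-zero on $\Sigma^{M(\oo)}$.

As $\pi$ is generic and unramified, it is an irreducible principal series, and no two of
the $\mu$ have ratio $\nu$. By the geometric lemma, the irreducible subquotients of
$\pi_U$ are then full unramified principal series of $M$. So Lemma \ref{pairing} applies
with $K_1=M_1(\oo)$, and the condition becomes $\Sh_P(\Sigma)\neq0$. We have just seen
that this holds if and only if $\xi$ is spin.

If the Satake parameter is regular, $T$ acts semisimply on $\pi_N$. Then $A_M$ acts
semisimply on $\pi_U\subset\Ind_{B\cap M}^M(\pi_N)$.
\end{proof}

Replacing $u$ by $u^{-1}$ only multiplies these integrals by $\chi(-1)^n$, since the two
matrices are conjugate under $\diag(-1_n,1_n)$.

Now let $\Pi$ be a cuspidal automorphic representation of $GL(2n,\mathbb A_{\mathbb Q})$
with central character $\eta^n$, where $\eta$ is a Hecke character. For
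$\mathbf H=GL(n)\times GL(n)$ and $\varphi\in\Pi$, put
$$Z_{\mathbf H}(\varphi,\chi,s)=\int_{\mathbb A^\times\mathbf H(\mathbb Q)\backslash
\mathbf H(\mathbb A)}\varphi(\diag(h_1,h_2))\,\chi_s(h_1h_2^{-1})\,\eta(\det h_2)^{-1}\,dh.$$
Recall that $\Pi$ has an $\eta$-Shalika model exactly when it is a transfer from
$GSpin(2n+1)$ with central character $\eta$ (see \cite{BGW}). We write
$L(s,\Pi\otimes\chi)$ for the complete $L$-function.

\begin{thm}[Global conjecture]\label{global}
Suppose that $\Pi_p$ is unramified. Let $P$ be a proper spin parabolic subgroup, $\xi$ a
$P$-refinement of $\Pi_p$, $\chi$ a Hecke character of finite order and conductor
$p^\beta>1$, and $s\in\C$. The following are equivalent.
\begin{enumerate}
\item $Z_{\mathbf H}(ut_P^\beta\varphi,\chi,s)\neq0$ for some generalized
$\xi$-eigenvector $\varphi\in\Pi^{J_P}$.
\item $P\subset Q$, the representation $\Pi$ has an $\eta$-Shalika model, $\xi$ is spin,
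and $L(s,\Pi\otimes\chi)\neq0$.
\end{enumerate}
If the Satake parameter of $\Pi_p$ is regular, the word ``generalized'' can be omitted.
\end{thm}

\begin{proof}
By \cite[\S2]{FJ}, $Z_{\mathbf H}$ vanishes unless $\Pi$ has an $\eta$-Shalika model, and
in that case it is the product of the local integrals. At each place, the quotient of the
local integral by the local $L$-factor is entire and is a non-zero linear form for every
$s$. It equals $1$ on the normalized spherical vector at almost all places
(\cite[\S3]{FJ}, and \cite{AGJ} at infinity). Moreover $L(s,\Pi_p\otimes\chi_p)=1$. So
$$Z_{\mathbf H}(\varphi_p\otimes\varphi^p,\chi,s)=
L(s,\Pi\otimes\chi)\,\zeta(\varphi_p,\chi_p,s)\,\ell_s(\varphi^p),$$
where $\ell_s$ is a non-zero linear form on the component away from $p$. Apply Theorem
\ref{local} to the generic representation $\Pi_p$.
\end{proof}

\begin{rem}\label{irregular}
Let $\pi$ be unramified and let $\theta$ be a spin $B$-refinement. Then $\nn=0$, and
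$\Fl_\theta$ is the product of the flag varieties of the $D_\mu$. By Theorem B, for
ramified $\chi$ the twisted integral of the Iwahori fixed $\theta$-eigenvector is
non-zero if and only if $\dim D_\mu\leq1$ whenever $\mu^2\neq\eta$, and
$\dim D_\mu\leq2$ whenever $\mu^2=\eta$. For instance, it vanishes for
$\theta=(\mu,\mu,\eta\mu^{-1},\eta\mu^{-1})$.
\end{rem}

\begin{thebibliography}{BDGJW}

\bibitem[AGJ09]{AGJ}
A.~Aizenbud, D.~Gourevitch and H.~Jacquet.
Uniqueness of Shalika functionals: the Archimedean case.
\emph{Pacific J. Math.}, 243, 2009.

\bibitem[BDGJW]{BDGJW}
D.~Barrera Salazar, M.~Dimitrov, A.~Graham, A.~Jorza and C.~Williams.
On the GL(2n) eigenvariety: branching laws, Shalika families and $p$-adic $L$-functions.
arXiv:2211.08126.

\bibitem[BGW25]{BGW}
D.~Barrera Salazar, A.~Graham and C.~Williams.
On $p$-refined Friedberg--Jacquet integrals and the classical symplectic locus in the
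$GL_{2n}$ eigenvariety.
\emph{Res. Number Theory}, 11, Article 51, 2025.

\bibitem[Ber84]{Ber}
J.~Bernstein. Le ``centre'' de Bernstein (r\'edig\'e par P.~Deligne).
In \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}. Hermann, 1984.

\bibitem[Cas95]{Cas}
W.~Casselman.
\emph{Introduction to the theory of admissible representations of $p$-adic reductive
groups}. Notes, 1995.

\bibitem[CS80]{CS}
W.~Casselman and J.~Shalika.
The unramified principal series of $p$-adic groups II. The Whittaker function.
\emph{Compositio Math.}, 41, 1980.

\bibitem[Del10]{Del}
P.~Delorme.
Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group.
\emph{Trans. Amer. Math. Soc.}, 362, 2010.

\bibitem[DJ25]{DJ}
M.~Dimitrov and A.~Jorza.
Parahoric level $p$-adic $L$-functions for automorphic representations of $GL_{2n}$ with
Shalika models. arXiv:2508.08176.

\bibitem[FJ93]{FJ}
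S.~Friedberg and H.~Jacquet. Linear periods.
\emph{J. Reine Angew. Math.}, 443, 1993.

\bibitem[Jac79]{Jac}
H.~Jacquet. Principal $L$-functions of the linear group.
\emph{Proc. Sympos. Pure Math.}, 33, part 2, 1979.

\bibitem[JR96]{JR}
H.~Jacquet and S.~Rallis. Uniqueness of linear periods.
\emph{Compositio Math.}, 102, 1996.

\bibitem[KT08]{KT}
S.~Kato and K.~Takano. Subrepresentation theorem for $p$-adic symmetric spaces.
\emph{Int. Math. Res. Not. IMRN}, 2008.

\bibitem[KL87]{KL}
D.~Kazhdan and G.~Lusztig. Proof of the Deligne--Langlands conjecture for Hecke algebras.
\emph{Invent. Math.}, 87, 1987.

\bibitem[Lag08]{Lag}
N.~Lagier. Terme constant de fonctions sur un espace sym\'etrique r\'eductif $p$-adique.
\emph{J. Funct. Anal.}, 254, 2008.

\bibitem[LS]{LS}
D.~Liu and B.~Sun. Relative completed cohomologies and modular symbols.
arXiv:1709.05762.

\bibitem[Lus89]{Lus}
G.~Lusztig. Affine Hecke algebras and their graded version.
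\emph{J. Amer. Math. Soc.}, 2, 1989.

\bibitem[Mat17]{Mat}
N.~Matringe. Shalika periods and parabolic induction for $GL(n)$ over a non-archimedean
local field. \emph{Bull. Lond. Math. Soc.}, 49, 2017.

\bibitem[Rod73]{Rod}
F.~Rodier. Whittaker models for admissible representations of reductive $p$-adic split
groups. \emph{Proc. Sympos. Pure Math.}, 26, 1973.

\bibitem[Sak06]{Sak}
Y.~Sakellaridis. A Casselman--Shalika formula for the Shalika model of $GL_n$.
\emph{Canad. J. Math.}, 58, 2006.

\bibitem[Zel80]{Zel80}
A.~V. Zelevinsky. Induced representations of reductive $p$-adic groups II.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 13, 1980.

\bibitem[Zel81]{Zel81}
A.~V. Zelevinsky. A $p$-adic analogue of the Kazhdan--Lusztig conjecture.
\emph{Funct. Anal. Appl.}, 15, 1981.

\end{thebibliography}
\end{document}
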